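# Sharp decay rate and absence of quasi-normal ringing in analogue black-white holes in SNAIL-based traveling-wave parametric amplifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A soliton in a traveling-wave parametric amplifier (TWPA) built from superconducting nonlinear asymmetric inductive elements (SNAILs) creates two analogue horizons for a weak probe field. In the dispersionless effective theory, Yamauchi, Katayama and Tanahashi excluded growing modes, computed quasi-normal modes (QNMs) numerically, and suggested that ringdown may be observable. We analyze the same theory rigorously. For all three soliton backgrounds and every amplitude, we prove that the fundamental QNM is purely imaginary and that it gives the optimal exponential decay rate of a positive energy. We enclose its frequency between two closed-form expressions that agree through next-to-leading order in the relative soliton velocity $\beta$. We also control all overtones. For small $|\beta|$ the spectrum consists of purely imaginary doublets up to overtone numbers of order $|\beta|^{-3/2}$, and every QNM satisfies $|\mathrm{Re}\,\Omega|\le C|\beta|^{3/2}|\mathrm{Im}\,\Omega|$. In this theory a weak soliton therefore relaxes without quasi-normal ringing.

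## 1 Introduction

Horizons can be imitated in many laboratory media [1], including electrical transmission lines [2, 3]. In the SNAIL-TWPA circuit, a soliton changes the local velocity of a weak probe and thereby carries a black-hole horizon and a white-hole horizon along the line [4]. Any study of quantum or nonlinear effects on this background starts from the linear dynamics of the probe.

The first question about that dynamics is whether a disturbance can grow. The second is how a disturbance disappears, and this is governed by the QNMs [5]. If the least-damped, or fundamental, QNM has a nonzero real frequency, the late signal rings. If its frequency is purely imaginary, the late signal is a plain exponential.

QNMs of solitons have been studied in optics [6] and, for the SNAIL-TWPA circuit, by Yamauchi, Katayama and Tanahashi [7]. Neglecting dispersion of the probe, the latter authors used a supersymmetric factorization to exclude normalizable growing modes. That argument gives no decay rate. Their two calculations of the fundamental frequency also disagree. Shooting, which they consider more reliable, gives purely imaginary values scaling roughly as $|\beta|^{0.7}$ at the sampled parameters. The WKB method gives oscillating modes, with a leading-order scaling $|\beta|^{5/4}$. They suggest that a few QNM cycles might be seen.

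In this paper we settle these questions within the same effective theory. With $\kappa$ the surface gravity, we prove the following.

1. For every amplitude, the fundamental frequency is $\Omega_0=-i\kappa\gamma_0$ with $0<\gamma_0<1$. It is simple, and all other QNMs are strictly more damped. A positive weighted energy decays with the exponent $2\kappa\gamma_0$, which is optimal.
2. The number $\gamma_0$ obeys the explicit two-sided bound (21). In particular, in the units of Ref. [7], $\Omega_0$ is asymptotically linear in $|\beta|$.
3. If the probe velocity far from the soliton is real and nonzero, the real parts of all QNM frequencies are bounded. For small $|\beta|$, a QNM can oscillate only if its damping rate is at least of order $\kappa|\beta|^{-3/2}$.

Exponential decay and lower bounds on resonance widths are known for one-dimensional media that are homogeneous outside a bounded interval [8–10]. Here the inhomogeneity extends to both horizons, and we identify the exact rate. Our energy is of the type used in boundary control by Bastin and Coron [11], with weights determined by a Riccati equation. We make it sharp by taking the weights from a QNM. Our treatment of overtones borrows from Motl and Neitzke [12] the idea of encircling a horizon in the complex plane. Towers of modes spaced by the surface gravity also occur for nearly extremal black holes [13].

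Sections 2 and 3 set up the backgrounds and the QNM problem. Section 4 proves the first statement, and Sec. 5 proves the other two. Section 6 discusses the scope of the results. Two technical estimates are derived in the appendices.

## 2 Soliton backgrounds

In the continuum limit, the phase difference across the SNAILs obeys [4, 7]

$$
\phi_{tt}-ra^2\phi_{xxtt}=v_0^2\left(\phi+\tfrac{c_3}{2}\phi^2+\tfrac{c_4}{6}\phi^3\right)_{xx}.
$$

Here $a$ is the cell length, $r$ is the ratio of junction to ground capacitance, and $v_0$ is the linear wave velocity. We use physical variables, so our $\beta$, $w$ and $\Omega$ are $\beta_{\rm phys}$, $w_{\rm phys}$ and $\Omega_{\rm phys}$ of Ref. [7].

The Korteweg–de Vries (KdV) and modified KdV reductions give solitons of velocity $v_{\rm S}=v_0(1+\beta)$ and half-width $w\propto a\sqrt{r/|\beta|}$. In the comoving coordinate $\eta=x-v_{\rm S}t$, the probe velocity is

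$$
\frac{v^2}{v_0^2}=
\begin{cases}
1+6\beta\,\mathrm{sech}^2(2\eta/w) & \text{(a) KdV},\\
1+12\beta\,\mathrm{sech}^2(2\eta/w) & \text{(b) mKdV}^+,\\
1+6\beta\tanh^2(2\eta/w) & \text{(c) mKdV}^-.
\end{cases}
$$

All three profiles belong to the family

$$
v^2=v_{\rm S}^2\left[1+b(1-y^2)\right],\qquad y=\frac{\tanh(2\eta/w)}{k},\qquad b>0,\quad 0<k<1. \tag{1}
$$

The horizons lie at $y=\pm1$, where

$$
\kappa=\left|\frac{dv}{d\eta}\right|=\frac{2v_{\rm S}\,b(1-k^2)}{wk}.
$$

This is half the constant called $\kappa$ in Ref. [7]. The parameters of the three models, and the ranges in which horizons exist, are as follows.

| model | range | $k^2$ | $b$ | $\kappa w/v_0$ |
|---|---|---|---|---|
| (a) | $0<\beta<4$ | $\frac{4-\beta}{6}$ | $\frac{\beta(4-\beta)}{(1+\beta)^2}$ | $\frac{2\beta(2+\beta)k}{1+\beta}$ |
| (b) | $0<\beta<10$ | $\frac{10-\beta}{12}$ | $\frac{\beta(10-\beta)}{(1+\beta)^2}$ | $\frac{2\beta(2+\beta)k}{1+\beta}$ |
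| (c) | $-1<\beta<0$ | $\frac{2+\beta}{6}$ | $\frac{-\beta(2+\beta)}{(1+\beta)^2}$ | $\frac{-2\beta(4-\beta)k}{1+\beta}$ |

## 3 Perturbations and the quasi-normal mode condition

Write the perturbation as $\delta\phi=a\,\partial_\eta\varphi$. The dispersionless equation of Ref. [7] is

$$
(\partial_t-v_{\rm S}\partial_\eta)^2\varphi=\partial_\eta(v^2\partial_\eta\varphi).
$$

Between the horizons we use a dimensionless static time $T$ and tortoise coordinate $s$, with $s=0$ at $\eta=0$:

$$
dT=\kappa\left(dt-\frac{v_{\rm S}\,d\eta}{v^2-v_{\rm S}^2}\right),\qquad
ds=\frac{\kappa v\,d\eta}{v^2-v_{\rm S}^2}=\frac{v}{v_{\rm S}}\frac{(1-k^2)\,dy}{(1-y^2)(1-k^2y^2)}. \tag{2}
$$

A prime denotes $\partial_s$. The equation becomes $\varphi_{TT}=v^{-1}(v\varphi')'$. For $H=\sqrt v\,\varphi$ it reads

$$
H_{TT}=H''-VH,\qquad V=W'+W^2,\qquad W=\frac{v'}{2v}. \tag{3}
$$

By Eq. (2), $q=e^{-2s}$ is analytic in $y$ near $y=1$ and has a simple zero there. The background therefore has the following property.

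**(P)** The function $v(s)$ is smooth, positive and even, and $W<0$ for $s>0$. Near $s=+\infty$, $v$ is analytic in $q$, and $W=-W_1q+O(q^2)$ with $W_1>0$.

This section and the next use only (P).

Consider modes proportional to $e^{\sigma T}$, whose physical frequency is

$$
\Omega=i\kappa\sigma .
$$

Writing $V=\sum_{l\ge1}V_lq^l$, the solution that is outgoing at $s=+\infty$ is the Frobenius solution

$$
f=e^{-\sigma s}h,\qquad h=\sum_{j\ge0}h_jq^j,\qquad h_0=1,\qquad 4j(j+\sigma)h_j=\sum_{l=1}^jV_lh_{j-l}. \tag{4}
$$

It satisfies

$$
h''-2\sigma h'=Vh. \tag{5}
$$

As usual at a regular singular point, the series converges in every disc about $q=0$ in which $V$ is analytic, and $h/\Gamma(1+\sigma)$ is entire in $\sigma$.

By parity, the even and odd QNMs are the zeros of

$$
D_{\rm e}(\sigma)=\frac{h-h'/\sigma}{\Gamma(1+\sigma)}\bigg|_{s=0},\qquad
D_{\rm o}(\sigma)=\frac{h}{\Gamma(1+\sigma)}\bigg|_{s=0}. \tag{6}
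$$

Both functions are real on the real axis. Both are entire, because $h=\sqrt{v/v_{\rm S}}$ at $\sigma=0$, so that $h'(0)$ vanishes there.

For $\sigma\ne0,-1,-2,\dots$, Eq. (6) is the shooting condition of Ref. [7]. The division by $\sigma$ removes the trivial solution $\varphi=\mathrm{const}$. The Gamma function extends the condition to the negative integers in such a way that the frequencies depend continuously on the background.

## 4 Linear stability and sharp decay rate

We split the field into right- and left-moving parts,

$$
P=\tfrac12\sqrt v\,(\varphi_T-\varphi'),\qquad M=\tfrac12\sqrt v\,(\varphi_T+\varphi'),
$$

which satisfy

$$
P_T+P'=WM,\qquad M_T-M'=-WP. \tag{7}
$$

For $\mathrm{Re}\,\sigma>-1$ put $m=(h'-Wh)/2\sigma$ and $p=h-m$. These are analytic in $\sigma$, including at $\sigma=0$. Equation (5) gives

$$
p'=Wm,\qquad m'=2\sigma m+Wp,\qquad p=1+O(q),\quad m=O(q). \tag{8}
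$$

Thus $(P,M)=e^{\sigma(T-s)}(p,m)$ solves Eq. (7). Since $W(0)=0$,

$$
\Gamma(1+\sigma)D_{\rm e}=p(0)-m(0),\qquad \Gamma(1+\sigma)D_{\rm o}=p(0)+m(0). \tag{9}
$$

### 4.1 A purely damped mode

Let $\sigma=-\gamma$ with $0\le\gamma<1$. For $s\ge0$, Eq. (8) integrates to

$$
p(s)=1+\int_s^\infty|W|\,m\,d\xi,\qquad m(s)=\int_s^\infty e^{2\gamma(\xi-s)}|W|\,p\,d\xi. \tag{10}
$$

The kernels of this Volterra system are nonnegative and bounded by the integrable function $e^{2\gamma\xi}|W(\xi)|$. Iteration therefore gives $p\ge1$ and $m>0$. The ratio $R_\gamma=m/p$ is positive, is comparable to $q$ at large $s$, and obeys

$$
R_\gamma'=-2\gamma R_\gamma+W(1-R_\gamma^2). \tag{11}
$$

An even QNM occurs when $R_\gamma(0)=1$. We now show that this happens exactly once.

At $\gamma=0$ the solution is $R_0=(v-v_{\rm S})/(v+v_{\rm S})<1$. Differentiating Eq. (11) in $\gamma$ gives

$$
(e^{2\gamma s}p^2\,\partial_\gamma R_\gamma)'=-2e^{2\gamma s}pm.
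$$

The boundary term at infinity vanishes because $\gamma<1$. Hence

$$
\partial_\gamma R_\gamma(0)=\frac{2}{p(0)^2}\int_0^\infty e^{2\gamma s}pm\,ds>0. \tag{12}
$$

Suppose next that $\gamma>0$ and $R_\gamma(0)\le1$. Wherever $R_\gamma=1$ we have $R_\gamma'=-2\gamma<0$, so $R_\gamma<1$ for all $s>0$. Then $p'\ge Wp$, and Eq. (10) yields

$$
\int_0^\infty e^{2\gamma s}|W|\,ds\le m(0)\le p(0)\le\sqrt{v(0)/v_{\rm S}}.
$$

By (P), the left side diverges as $\gamma\to1$. Therefore $R_\gamma(0)>1$ for $\gamma$ close to $1$.

It follows that there is a unique $\gamma_0\in(0,1)$ with $R_{\gamma_0}(0)=1$. By Eqs. (9) and (12), $\sigma=-\gamma_0$ is a simple zero of $D_{\rm e}$ and is not a zero of $D_{\rm o}$. Its mode function $\varphi_0=f/\sqrt v$ is even and positive.

### 4.2 Energy identity

Set $R=R_{\gamma_0}$ for $s\ge0$ and extend it by $R(-s)=1/R(s)$. Since $W$ is odd and $R(0)=1$, this is a smooth solution of Eq. (11) on the whole line. We have $R<1$ for $s>0$ and $R>1$ for $s<0$, so

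$$
W(1-R^2)<0\qquad(s\neq0).
$$

Define a density and a flux by

$$
\mathcal E=R|P|^2+R^{-1}|M|^2,\qquad \mathcal J=R|P|^2-R^{-1}|M|^2 .
$$

Equation (7) gives

$$
\mathcal E_T+\mathcal J'=R'\left(|P|^2+|M/R|^2\right)-2W(1-R^2)\,\mathrm{Re}(\overline PM/R).
$$

Inserting Eq. (11) completes the square:

$$
\mathcal E_T+\mathcal J'+2\gamma_0\mathcal E=W(1-R^2)\,|P-M/R|^2\le0. \tag{13}
$$

First apply this identity to smooth initial data of compact support in $s$. The support stays compact at each time, so $E=\int\mathcal E\,ds$ satisfies

$$
\boxed{E(T)\le e^{-2\gamma_0T}E(0)\qquad(T\ge0).} \tag{14}
$$

On every compact interval between the horizons, $E$ controls the $L^2$ norms of both first derivatives of $\varphi$.

Next apply Eq. (13) to the outgoing mode with $\mathrm{Re}\,\sigma>-1$. Both $\mathcal E$ and $\mathcal J$ are $O(e^{-2(1+\mathrm{Re}\,\sigma)s})$ at large $s$. Integration over $s>0$ at $T=0$ gives

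$$
|p(0)|^2-|m(0)|^2=2(\mathrm{Re}\,\sigma+\gamma_0)\int_0^\infty\mathcal E\,ds+\int_0^\infty|W|(1-R^2)|P-M/R|^2ds. \tag{15}
$$

For a QNM of either parity the left side vanishes, by Eq. (9). Hence $\mathrm{Re}\,\sigma\le-\gamma_0$.

Equality requires $m=Rp$ on $s>0$. Equation (8) then gives $R'=2\sigma R+W(1-R^2)$ at large $s$, and comparison with Eq. (11) forces $\sigma=-\gamma_0$. QNMs with $\mathrm{Re}\,\sigma\le-1$ are more damped because $\gamma_0<1$. We have proved that

$$
\boxed{\Omega_0=-i\kappa\gamma_0,\qquad \mathrm{Im}\,\Omega<-\kappa\gamma_0\ \text{ for every other QNM}.} \tag{16}
$$

### 4.3 Late-time signal

Appendix A shows that only finitely many QNMs lie in any half-plane $\mathrm{Re}\,\sigma\ge-\gamma$ with $\gamma<1$. By Eq. (16), there is then a $\gamma_1\in(\gamma_0,1)$ such that $-\gamma_0$ is the only QNM with $\mathrm{Re}\,\sigma\ge-\gamma_1$.

For smooth compactly supported data, the same appendix gives

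$$
\varphi(T,s)=\varphi_\infty+\mathcal A\,e^{-\gamma_0T}\varphi_0(s)+O(e^{-\gamma_1T}). \tag{17}
$$

This holds uniformly on compact intervals, together with its derivatives. The coefficients are

$$
\varphi_\infty=\frac1{2v_{\rm S}}\int v\,\varphi_T\,ds\Big|_{T=0},\qquad
\mathcal A=\mathcal N\int v\,\varphi_0\,(\varphi_T-\gamma_0\varphi)\,ds\Big|_{T=0},
$$

where $\mathcal N\ne0$ depends only on the background.

The constant $\varphi_\infty$ does not contribute to the measured phase $\delta\phi$. Unless the data satisfy the single linear condition $\mathcal A=0$, the late signal is a non-oscillating exponential. In particular, the exponent in Eq. (14) cannot be improved, even with a larger prefactor.

## 5 Quasi-normal mode frequencies

### 5.1 Fundamental mode

We now use the explicit profile (1). Introduce $\rho$ by $d\rho=v_{\rm S}\,ds/v$, so that

$$
\rho=\mathrm{artanh}\,y-\theta,\qquad \theta=k\,\mathrm{artanh}(ky).
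$$

The fundamental mode satisfies

$$
\partial_\rho^2\varphi_0=\gamma_0^2(1+bg)\varphi_0,\qquad g=1-y^2.
$$

We compare it with $\psi=\cosh^{\gamma_0}\rho$, which satisfies

$$
\partial_\rho^2\psi=\left[\gamma_0^2+\gamma_0(1-\gamma_0)\,\mathrm{sech}^2\rho\right]\psi.
$$

The comparison involves the function

$$
U=g\cosh^2\rho=\frac{\cosh^2\rho}{\cosh^2(\rho+\theta)}.
$$

For $\rho>0$, $\theta$ is positive and increasing. Hence $U$ decreases strictly from $1$ to

$$
A=\left(\frac{1-k}{1+k}\right)^k .
$$

We also need an upper bound on $U$. Write $U=g+F^2$, where $F=\sqrt g\,\sinh\rho=y\cosh\theta-\sinh\theta$. Then

$$
y^2\frac{d}{dy}\frac Fy=\frac{\sinh\theta-k^2y\cosh\theta}{1-k^2y^2}\ge0,
$$

because concavity of $\tanh$ gives $\tanh\theta\ge k^2y$. Since $F=\sqrt A$ at $y=1$, we obtain $0\le F\le\sqrt A\,y$, and so

$$
U\le A+(1-A)g. \tag{18}
$$

The positive ratio $\chi=\varphi_0/\psi$ obeys

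$$
\partial_\rho(\psi^2\partial_\rho\chi)=\gamma_0\,Y\chi\,\nu,\qquad Y=\gamma_0bU-(1-\gamma_0),\qquad \nu=\mathrm{sech}^{2-2\gamma_0}\rho. \tag{19}
$$

The quantity $\psi^2\partial_\rho\chi$ vanishes at $\rho=0$ by parity. It also vanishes at infinity, because $\chi$ is analytic in $q$ there and $\gamma_0<1$. Thus $\int_0^\infty Y\chi\nu\,d\rho=0$.

The strictly decreasing function $Y$ must therefore change sign, at a single point $\rho_*$. The inequalities $Y(0)>0>Y(\infty)$ give

$$
\frac1{1+b}<\gamma_0<\frac1{1+Ab}. \tag{20}
$$

The lower bound can be sharpened. By Eq. (19), $\psi^2\partial_\rho\chi$ rises from zero and then falls back to zero, so $\chi$ is increasing. Consequently $Y\,[\chi-\chi(\rho_*)]\le0$, which implies $\int_0^\infty Y\nu\,d\rho\ge0$. With Eq. (18) and $\nu\le1$, this becomes

$$
\left[1-(1+Ab)\gamma_0\right]\int_0^\infty\nu\,d\rho\le\gamma_0b(1-A)\int_0^\infty g\,d\rho .
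$$

The integral on the left is at least $1/[2(1-\gamma_0)]$, since $\mathrm{sech}\,\rho\ge e^{-\rho}$. The integral on the right equals $(1-k^2)\,\mathrm{artanh}(k)/k$. Therefore

$$
0<1-(1+Ab)\gamma_0\le Bb\,\gamma_0(1-\gamma_0),\qquad B=2(1-A)(1-k^2)\frac{\mathrm{artanh}\,k}{k}.
$$

Solving the quadratic inequality, we find for every amplitude

$$
\boxed{\frac{2}{S+\sqrt{S^2-4Bb}}\le\gamma_0<\frac1{1+Ab},\qquad S=1+(A+B)b.} \tag{21}
$$

Equation (20) gives $1-\gamma_0<b$, so $0<1-(1+Ab)\gamma_0<Bb^2$. Hence

$$
\Omega_0=-i\kappa\left[1-Ab+O(b^2)\right]. \tag{22}
$$

To leading order, $\Omega_0\simeq-i\lambda|\beta|v_0/w$, with $\lambda=4\sqrt{2/3}$, $4\sqrt{5/6}$ and $8/\sqrt3$ for models (a), (b) and (c), respectively.

### 5.2 Overtones

Let $v_\infty$ be the probe velocity far from the soliton, and assume $v_\infty^2>0$. This always holds in models (a) and (b), and it means $\beta>-1/6$ in model (c). Define $\mu\in(0,1)$ by

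$$
\mu^2=k^2-b(1-k^2)=k^2v_\infty^2/v_{\rm S}^2 .
$$

Fix any range $0<\mu_1\le\mu\le\mu_2<1$ and $0<b\le b_1$. Below, $C$ and $c$ denote positive constants depending only on this range. Each model stays in such a range as $\beta\to0$, with $b$ comparable to $|\beta|$.

Appendix B shows that $V$ is analytic in the whole disc $|q|<1$ and that

$$
N(d):=\int_0^\pi|V(d+i\tau)|\,d\tau\le\frac Cd\min\{1,\,b\,d^{-2/3}\}\qquad(0<d\le1). \tag{23}
$$

It also shows that $|V|\le Cb$ for real $s$, and that $|V|\le C$ in a complex disc $|s|\le2\tau_0$ of fixed radius. We use these bounds to estimate $h$ on the line $\mathrm{Re}\,s=d$, and then carry the estimate to $s=0$.

By complex conjugation it suffices to treat $\mathrm{Im}\,\sigma\ge0$. Assume also $\sigma\notin\mathbb Z$ and $|\sigma|\ge1/2$. On the line $s=d+i\tau$, the functions $h$ and $h'$ have period $\pi$ in $\tau$, with mean values $1$ and $0$. Solving Eq. (5) for $h'$ over one period gives

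$$
h'(s)=\frac{i}{1-e^{2\pi i\sigma}}\int_0^\pi e^{2i\sigma\xi}\,(Vh)(s-i\xi)\,d\xi. \tag{24}
$$

Let $\|\cdot\|$ be the supremum on this line, and put $\Delta=|1-e^{2\pi i\sigma}|\le2$. Equation (24) gives $\|h'\|\le N\|h\|/\Delta$.

Now integrate $2\sigma h'=h''-Vh$ from $s-i\xi$ to $s$ and average over $0<\xi<\pi$. This gives $2|\sigma|\,\|h-1\|\le\|h'\|+N\|h\|$. Combining the two inequalities,

$$
\varepsilon:=\frac{N(d)}{|\sigma|\Delta}\le\frac13
\quad\Longrightarrow\quad
\|h\|\le2,\quad\|h-1\|\le3\varepsilon,\quad\|h'/\sigma\|\le2\varepsilon. \tag{25}
$$

Choose $d=K/|\sigma|\le1$ with $K$ fixed. On the real interval $[0,d]$, the functions $h$ and $\zeta=h'/\sigma$ satisfy

$$
h'=\sigma\zeta,\qquad \zeta'=2\sigma\zeta+Vh/\sigma,\qquad |V|\le Cb.
$$

When Eq. (25) applies, Gronwall's inequality for $|h-h(d)|+|\zeta|$ gives

$$
|h(0)-h(d)|+|\zeta(0)|\le C_K\left(|\zeta(d)|+b|\sigma|^{-2}\right), \tag{26}
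$$

where $C_K$ also depends on $K$. We use this with two choices of $K$.

*Real parts of the frequencies.* For $\mathrm{Im}\,\sigma\ge1$ we have $\Delta>1/2$, so Eq. (23) gives $\varepsilon\le C/K$. Fix $K$ so large that $\varepsilon\le1/12$. Then $|h(d)-1|\le1/4$.

For large $\mathrm{Im}\,\sigma$ we have $d\le\min\{1,\tau_0\}$. Splitting the integral (24) at $\xi=\tau_0$ gives

$$
|\zeta(d)|\le\frac{C}{|\sigma|}\left(1+e^{-2\tau_0\mathrm{Im}\,\sigma}N(d)\right)\le C\left(|\sigma|^{-1}+e^{-2\tau_0\mathrm{Im}\,\sigma}\right).
$$

Hence the right side of Eq. (26) is below $1/4$ once $\mathrm{Im}\,\sigma$ exceeds a constant, whatever the value of $\mathrm{Re}\,\sigma$. Neither $h(0)$ nor $h(0)-\zeta(0)$ can then vanish. By Eq. (6),

$$
\boxed{|\mathrm{Re}\,\Omega|\le C\kappa\quad\text{for every QNM}.} \tag{27}
$$

*Purely imaginary doublets.* Now take $K=1/2$, and write $\ell(\sigma)=\min\{1,\mathrm{dist}(\sigma,\mathbb Z)\}$. Since $\Delta\ge c\,\ell(\sigma)$, Eq. (23) gives $\varepsilon\le Cb|\sigma|^{2/3}/\ell(\sigma)$. By Eqs. (25) and (26), there is a constant $C_1$ such that

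$$
\left|\Gamma(1+\sigma)D_{\rm e,o}(\sigma)-1\right|\le\frac{C_1b\,|\sigma|^{2/3}}{\ell(\sigma)} \tag{28}
$$

whenever $|\sigma|\ge1/2$ and the right side is at most $1$.

For small $b$, let $n_*$ be the largest integer with $C_1b(n_*+\frac12)^{2/3}\le\frac18$. Then $n_*\ge cb^{-3/2}$. On the circle $|\sigma|=n_*+\frac12$, the right side of Eq. (28) is at most $1/4$. By Rouché's theorem, each of $D_{\rm e}$ and $D_{\rm o}$ has as many zeros inside this circle as $1/\Gamma(1+\sigma)$, namely $n_*$.

For $1\le n\le n_*$, consider the disjoint circles

$$
|\sigma+n|=2C_1b\left(n+\tfrac12\right)^{2/3}\le\tfrac14 .
$$

On them the right side of Eq. (28) is at most $1/2$. Each therefore encloses exactly one zero of each function, and this accounts for all $n_*$ zeros. Nonreal zeros come in conjugate pairs, so every one of these zeros is real.

The spectrum in $|\Omega|\le(n_*+\frac12)\kappa$ thus consists of exactly one even and one odd purely imaginary mode for each $n$:

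$$
\boxed{\Omega_n^{\rm e,o}=-i\kappa\left(n+\delta_n^{\rm e,o}\right),\qquad \delta_n^{\rm e,o}\in\mathbb R,\quad|\delta_n^{\rm e,o}|\le Cb\,n^{2/3},\quad 1\le n\le n_*.} \tag{29}
$$

The fundamental frequency $\Omega_0$ is $\Omega_1^{\rm e}$.

Any oscillating QNM must have $|\Omega|\ge c\kappa b^{-3/2}$. Together with Eq. (27), this gives

$$
\boxed{|\mathrm{Re}\,\Omega|\le C\,b^{3/2}\,|\mathrm{Im}\,\Omega|\quad\text{for every QNM}.} \tag{30}
$$

For $b$ bounded away from zero, Eq. (30) follows directly from Eqs. (16), (20) and (27). It therefore holds throughout the chosen parameter range.

### 5.3 Comparison with the shooting and WKB results

The table evaluates the closed-form bounds (21), rounded outward, at the smallest $|\beta|$ tabulated for each model in Ref. [7]. The last two columns are quoted from that paper. Frequencies are in units of $v_0/w$.

| model | $\beta$ | $\kappa$ | range for $i\Omega_0$ | shooting $\Omega_0$ | sixth-order WKB $\Omega_0$ |
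|---|---|---|---|---|---|
| (a) | $0.3$ | $0.834$ | $0.679$–$0.742$ | $-0.70i$ | $0.52-2.03i$ |
| (b) | $0.3$ | $0.954$ | $0.673$–$0.850$ | $-0.76i$ | $0.85-3.03i$ |
| (c) | $-0.1$ | $0.513$ | $0.450$–$0.461$ | $-0.45i$ | $0.09-0.79i$ |

The shooting values agree with the bounds. The WKB values cannot be the fundamental frequency, since they have a real part and a damping rate above $\kappa$. By Eq. (22), the small-amplitude exponent in these units is exactly $1$. The fitted exponent $0.7$ describes only a finite range of amplitudes.

Overtones do not restore ringing for weak solitons. By Eq. (30), an oscillating QNM is attenuated by a factor of at least $\exp(c|\beta|^{-3/2})$ during one period. Moreover, $w\propto a\sqrt{r/|\beta|}$ implies that $\kappa b^{-3/2}$ is comparable to the junction plasma frequency $v_0/(a\sqrt r)$. As $\beta\to0$, every QNM below a fixed fraction of the plasma frequency is therefore purely imaginary.

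## 6 Conclusion

We have strengthened the mode stability of SNAIL-TWPA black-white holes to exponential decay at the optimal rate. This rate belongs to a simple, purely imaginary QNM, lies below the surface gravity, and obeys the explicit bounds (21). For weak solitons, the regime in which the KdV reductions apply, the low-lying spectrum consists of purely imaginary doublets, and the quality factor of every QNM is $O(|\beta|^{3/2})$. The late-time signal predicted by the effective theory is an exponential relaxation whose rate approaches the surface gravity as $\beta\to0$.

The results of Sec. 4 need only property (P). They hold for any even, analytic, single-hump velocity profile with two nondegenerate horizons, so no change of profile within this class can make the fundamental mode oscillate.

We have not evaluated the constants in Sec. 5.2 or shown that the exponent $3/2$ is optimal. In addition, all our statements concern the dispersionless probe equation, as do the stability and QNM calculations of Ref. [7]. The energy $E$ gives little weight to waves approaching the horizons, and it does not prevent their blueshift at the white-hole horizon, where dispersion must eventually act. The dispersive equation poses a different spectral problem, studied for small Boussinesq solitary waves by Pego and Weinstein [14]. We make no claim that the modes found here persist in it.

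## Appendix A: Green function and late-time expansion

Fix $\gamma<1$. For $\mathrm{Re}\,\sigma\ge-\gamma$, the outgoing solution satisfies

$$
h(s)=1+\int_s^\infty\frac{1-e^{-2\sigma(\xi-s)}}{2\sigma}\,V(\xi)h(\xi)\,d\xi .
$$

Since $V=O(e^{-2|s|})$, iteration gives $h=1+O(|\sigma|^{-1})$ and $h'=O(1)$ as $|\sigma|\to\infty$, uniformly for $s$ bounded below. Hence $p(0)\pm m(0)\to1$, and this half-plane contains only finitely many QNMs.

Let $\mathcal H=-\partial_s^2+V$. The Green function of $\mathcal H+\sigma^2$, continued from $\mathrm{Re}\,\sigma>0$, is

$$
G_\sigma(s,\xi)=\frac{f(\max\{s,\xi\})\,f(-\min\{s,\xi\})}{\mathcal W(\sigma)},\qquad \mathcal W=2\sigma\left[p(0)^2-m(0)^2\right].
$$

In the strip $-\gamma_1\le\mathrm{Re}\,\sigma\le1$, its only poles are simple poles at $0$ and $-\gamma_0$. At large $|\sigma|$ in this strip it is $O(|\sigma|^{-1})$ for bounded $s$ and $\xi$.

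Equation (7) conserves $\int(|P|^2+|M|^2)\,ds$, so the Laplace transform of $H$ exists for $\mathrm{Re}\,\sigma>0$. It equals

$$
\widehat H=G_\sigma(\sigma H+H_T)|_{T=0}.
$$

For a smooth compactly supported function $z$ we have $G_\sigma z=\sigma^{-2}(z-G_\sigma\mathcal Hz)$. Therefore, in the strip,

$$
\widehat H-\frac{H|_{T=0}}{\sigma+1}=O(|\sigma|^{-2}).
$$

We may thus move the inversion contour for this difference from $\mathrm{Re}\,\sigma=1$ to $\mathrm{Re}\,\sigma=-\gamma_1$. The remaining integral is $O(e^{-\gamma_1T})$, and the subtracted term contributes $O(e^{-T})$.

At $\sigma=0$ we have $f=\sqrt{v/v_{\rm S}}$ and $p^2-m^2=1$, so the residue gives $\varphi_\infty$. At $\sigma=-\gamma_0$ we have $f=\sqrt v\,\varphi_0$, and the residue gives $\mathcal A$ with $1/\mathcal N=\partial_\sigma\mathcal W(-\gamma_0)$. This proves Eq. (17).

Time derivatives of $H$ are solutions of the same kind, so the expansion may be differentiated in $T$. Equation (3) and interpolation then give the derivatives in $s$.

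## Appendix B: Complex tortoise coordinate

### B.1 Analytic continuation

Put $u=yv_{\rm S}/v$. Equations (1) and (2) become

$$
\frac{v^2}{v_{\rm S}^2}=\frac{1+b}{1+bu^2},\qquad
u'=\Pi(u):=\frac{(1-u^2)(1-\mu^2u^2)}{1-\mu^2},\qquad
q=\frac{1-u}{1+u}\left(\frac{1+\mu u}{1-\mu u}\right)^{\mu}.
$$

With $L=bu/[2(1+bu^2)]$ we have $W=-\Pi L$, and so

$$
V/\Pi=-\Pi_uL-\Pi L_u+\Pi L^2. \tag{31}
$$

For real $s$ we have $|u|<1$, which gives $|V|\le Cb$. The solution of $u'=\Pi(u)$ with $u(0)=0$ is analytic and satisfies $|u|\le\frac12\min\{1,b_1^{-1/2}\}$ in a disc $|s|\le2\tau_0$ of fixed radius. Thus $|V|\le C$ there. We may take $\tau_0<1$.

The function $q(u)$ is analytic in the half-plane $\mathrm{Re}\,u>0$ slit along $[1/\mu,\infty)$. Its modulus tends to $1$ on the imaginary axis and at infinity. Along the slit, $d\log|q|/du=-2/\Pi<0$, so the modulus decreases from $+\infty$ to $1$.

Consequently $q$ maps each component of $\{|q|<1\}$ in the slit half-plane properly onto the unit disc. It has only one zero, a simple one at $u=1$. There is therefore just one component, and the map is a conformal bijection.

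It follows that $u$ is analytic in $|q|<1$ with $\mathrm{Re}\,u>0$. In particular $1+bu^2\ne0$, and $V$ is analytic in this disc.

### B.2 Integral bound on the potential

Let $\mathcal C_d$ be the simple closed curve $u(d+i\tau)$, $0\le\tau\le\pi$. Then

$$
N(d)=\int_{\mathcal C_d}|V/\Pi|\,|du|.
$$

We need two facts about this curve.

First, $u(s)$ maps the right half-plane into itself. The Schwarz–Pick inequality gives

$$
d\,|\Pi(u)|\le\mathrm{Re}\,u\qquad\text{on }\mathcal C_d. \tag{32}
$$

Since $|\Pi|\ge c|u|^4$ for large $|u|$, the curve lies in $|u|\le Cd^{-1/3}$ when $d\le1$.

Second, the length of $\mathcal C_d$ inside any disc of radius $\delta$ is at most $32\delta$. To see this, note that on the curve

$$
\log\left|\frac{1-u}{1+u}\right|+\mu\log\left|\frac{1+\mu u}{1-\mu u}\right|=-2d .
$$

Along a straight line avoiding $\pm1$ and $\pm1/\mu$, the derivative of the left side is a rational function whose numerator has degree at most seven. If this derivative vanishes identically, the left side equals its limit $0$ at infinity, and the line misses the curve. Otherwise Rolle's theorem allows at most eight intersections. Integrating the number of intersections over vertical and horizontal lines bounds each of $\int|d\,\mathrm{Re}\,u|$ and $\int|d\,\mathrm{Im}\,u|$ in the disc by $16\delta$.

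Now let $\alpha=b^{-1/2}$, and split the curve using the two discs $|u\mp i\alpha|\le\alpha/2$ around the poles of $L$.

Outside these discs, $|1+bu^2|\ge c(1+b|u|^2)$. Equation (31) then gives

$$
|V/\Pi|\le\frac{Cb(1+|u|)^4}{1+b|u|^2}\le C\min\{d^{-2/3},\,b\,d^{-4/3}\}.
$$

The total length of the curve is at most $Cd^{-1/3}$. This part of the integral therefore obeys Eq. (23).

Inside either disc, $\mathrm{Re}\,u^2\le0$ and $|u|$ is comparable to $\alpha\ge b_1^{-1/2}$. Hence $c\alpha^4\le|\Pi|\le C\alpha^4$ and $|\Pi_u|\le C\alpha^3$. Equations (31) and (32) give

$$
|V/\Pi|\le\frac{C\alpha^4}{|u\mp i\alpha|^2},\qquad |u\mp i\alpha|\ge\mathrm{Re}\,u\ge c\,d\,\alpha^4 .
$$

By the length bound, the annulus $\delta\le|u\mp i\alpha|\le2\delta$ contributes at most $C\alpha^4/\delta$. Summing over dyadic values $\delta\ge cd\alpha^4$ gives $C/d$.

Finally, the curve reaches these discs only if $\alpha/2\le Cd^{-1/3}$, that is, only if $bd^{-2/3}\ge c$. In that case $C/d$ is itself bounded by the right side of Eq. (23), with a larger constant. This completes the proof of Eq. (23).
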